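\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\underline{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Certifying positivity on orbit spaces of compact groups with optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact group of orthogonal transformations of $\R^n$. Procesi and Schwarz showed that its orbit space is cut out by one matrix inequality, formed from the gradients of the fundamental invariants. Moustrou, Riener and Schabert asked how much smaller the quadratic module of this matrix is than the cone of all invariant sums of squares. We answer this question on the sphere. For every $G$, a nonnegative invariant $f$ of degree $d$ acquires a certificate of degree $r$ in this module after a constant of order $\|f\|(d/r)^4$ is added. The exponent $4$ is attained by the discriminant of the symmetric group, which is a square. If the orbit space has dimension at least four, the exponent is optimal even when all sums of squares are allowed. The rate $r^{-4}$ also holds under regular invariant constraints. The proof combines Skoda's division theorem with an explicit equivariant form of the Fefferman--Phong decomposition.
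\end{abstract}

\maketitle

\section{Introduction}

A description of a semi-algebraic set by inequalities comes with a supply of certificates of nonnegativity, namely the combinations of these inequalities with sums of squares. The value of a description for optimization depends on the degree which such certificates need. This degree is sensitive to the singularities of the set and of its description.

Here we study this question for orbit spaces. Let $G\subseteq \mathrm{O}(n)$ be a closed subgroup, where $n\geq 2$, and write
\[
\R[\X]^G=\R[\pi_1,\dots,\pi_m]
\]
with homogeneous polynomials $\pi_i$ of degrees $d_i\geq 1$. Let $\Pi=(\pi_1,\dots,\pi_m)$ be the Hilbert map and $I_\Pi$ the ideal of relations among the $\pi_i$. The entries of
\[
M_\Pi=\big(\langle\nabla\pi_i,\nabla\pi_j\rangle\big)_{1\leq i,j\leq m}
\]
are invariants, so we may also read them as polynomials in $\pi_1,\dots,\pi_m$. The following is the main result of \cite{PS}.

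\begin{theorem}[Procesi and Schwarz]\label{thm:PS}
For every compact $G$,
\[
\Pi(\R^n)=\{z\in V_\R(I_\Pi)\mid M_\Pi(z)\text{ is positive semi-definite}\}.
\]
\end{theorem}

The certificates belonging to this description are the finite sums of terms
\[
a^2\qquad\text{and}\qquad \sum_{i,j}a_ia_j(M_\Pi)_{ij}=\Big|\sum_i a_i\nabla\pi_i\Big|^2,\qquad a,a_i\in\R[\X]^G .
\]
They form a quadratic module $\cQ\subseteq\R[\X]^G$, which we call the \emph{Procesi--Schwarz module}. Let $\cQ_r$ consist of the sums in which $2\deg a\leq r$ and $2(\deg a_i+d_i-1)\leq r$. Let $Q_r$ and $Q$ be the restrictions of $\cQ_r$ and $\cQ$ to the unit sphere $S\subset\R^n$, and put $\|f\|=\max_S|f|$.

Optimizing over such certificates is the orbit space relaxation of Riener, Theobald, Andr\'en and Lasserre \cite{RTAL}. It needs two semi-definite blocks, whatever the group. The symmetry reduction of the full cone of sums of squares needs a block for each irreducible representation that occurs \cite{GP}, and that cone need not be a finitely generated quadratic module over $\R[\X]^G$ \cite{CKS}. At the end of their article on descriptions of orbit spaces, Moustrou, Riener and Schabert \cite{MRS} ask how much is lost in passing from all invariant sums of squares to the module generated by $M_\Pi$. (They consider the terms of the second kind only. On $S$ this makes no difference, since there $a^2=|a\nabla(|\X|^2/2)|^2$.) Our main result is an effective form of Theorem~\ref{thm:PS} which bounds this loss.

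\begin{theorem}\label{thm:main}
For every compact group $G\subseteq \mathrm{O}(n)$ there is a constant $C$ with the following property. If $f\in\R[\X]^G$ has degree at most $d$, where $d\geq1$, and is nonnegative on $S$, then
\[
f+C\,\|f\|\Big(\frac dr\Big)^4\in Q_r\qquad\text{for all } r\geq Cd .
\]
\end{theorem}

In particular, an invariant with $\min_S f\geq\eta\|f\|>0$ has a certificate of degree $O(d\,\eta^{-1/4})$. No assumption is made on the zeros of $f$ or on their stabilizers. To state that the bound is sharp, put $\eps_r(f)=\inf\{\eps\geq0\mid f+\eps\in Q_r\}$. Define $\eps_r^{\mathrm{sos}}(f)\leq\eps_r(f)$ in the same way, using all sums of squares of degree at most $r$ in place of $\cQ_r$.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(a)] Let $G=S_n$ act by permutations, $n\geq4$, and let $\Delta=\prod_{i<j}(X_i-X_j)^2$. There is $c>0$ with $\eps_r(\Delta)\geq cr^{-4}$ for all $r\geq1$.
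\item[(b)] If $\dim \Pi(S)\geq4$, there are a nonnegative invariant $f$ and $c>0$ with $\eps_r^{\mathrm{sos}}(f)\geq cr^{-4}$ for all $r\geq1$.
\end{itemize}
\end{theorem}

Thus the two cones can differ, and by (a) the worst error made on an invariant sum of squares has order exactly $r^{-4}$. By (b), as soon as the orbit space of the sphere has dimension four, the two blocks given by $M_\Pi$ have the same worst-case rate as all blocks together.

Convergence of relaxations with a matrix constraint, under an Archimedean hypothesis, is due to Scherer and Hol \cite{SH}; see \cite{RTAL} for orbit spaces. Huang \cite{Huang} proved a polynomial rate for general matrix constraints, with an exponent depending on the constraint. For the full hierarchy on the sphere, Fang and Fawzi \cite{FF} obtained the rate $r^{-2}$. The closest work is the recent announcement \cite{Opt}, whose proofs are given as formal certificates. It treats scalar constraints. It finds the worst-case rate $r^{-4}$ if the active constraints have independent gradients, and $(\log r)^4/r^2$ for general Archimedean constraints. For trivial $G$ and fixed $f$, Theorem~\ref{thm:main} is therefore contained in \cite{Opt}, which we do not use. For general $G$ the regular case of \cite{Opt} does not apply. The constraint is a matrix whose rank drops along the singular strata, and the orbit space has cusps and conical points of arbitrarily high order as $G$ varies. Nor can one average an ordinary certificate, since this produces covariants of all types. The content of Theorem~\ref{thm:main} is that these singularities cost nothing in the rate.

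The proof has two independent parts. The first shows that $\cQ$ bounds every invariant of degree $k$ by a fixed multiple of its norm, with a certificate of degree $O(k)$ (Theorem~\ref{thm:linear}). The second writes a nonnegative smooth function $F$ as
\[
F=\int_0^\infty\big(|\nabla a_\tau|^2+b_\tau^2\big)\,d\tau ,
\]
with functions $a_\tau,b_\tau$ that are given by a formula and inherit all orthogonal symmetries of $F$ (Theorem~\ref{thm:FP}).

Section~\ref{sec:module} collects the basic properties of the module. Sections~\ref{sec:linear} and~\ref{sec:FP} contain the two parts just described, and the latter also treats problems with constraints. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}, and the last section lists some questions which remain.

\section{The Procesi--Schwarz module on the sphere}\label{sec:module}

\subsection{Notations}
An \emph{invariant} is an element of $\R[\X]^G$. Unless stated otherwise, $C$ and $c$ are positive constants which depend only on $G$ and $\Pi$ and may change from line to line. We write $d\sigma$ for the Haar probability measure on $G$ and $\mathfrak g$ for its Lie algebra.

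For finite vectors $g,h$ of polynomials put $\langle g,h\rangle=\sum g_ih_i$ and $g^2=\langle g,g\rangle$. These are polynomials, whereas $|g(z)|$ is the Hermitian norm at $z\in\C^n$, and $\|g\|=\max_S|g|$. The vector $g^{\otimes j}$ lists all ordered products of $j$ entries of $g$. Hence $(g^{\otimes j})^2=(g^2)^j$ and $|g^{\otimes j}|=|g|^j$. We write $a\preceq_r b$ if $b-a\in Q_r$.

\begin{lemma}\label{lem:rules}
Let $a$ be an invariant and $g,h$ vectors of invariants, all of degree at most $k$.
\begin{itemize}
\item[(a)] $(\nabla a)^2\in\cQ_{2k}$, $\;g^2\cQ_r\subseteq\cQ_{r+2k}$, and $\langle g,h\rangle^2\preceq_{4k}g^2h^2$.
\item[(b)] If $g^2\preceq_r\alpha$ and $h^2\preceq_r\beta$ with $\alpha,\beta\in\R$, then $g^2h^2\preceq_{r+2k}\alpha\beta$ and $(g^2)^j\preceq_{r+2jk}\alpha^j$.
\item[(c)] If $0\preceq_r a\preceq_r B$ with $B>0$, and $P\in\R[Y]$ is nonnegative on $[0,B]$, then $P(a)\in Q_{r+k\deg P}$.
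\item[(d)] If $a^{2l}\preceq_r1$, then $a\preceq_{r+2lk}1$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from the chain rule, the definition and Lagrange's identity. For (b) use $\alpha\beta-g^2h^2=\beta(\alpha-g^2)+g^2(\beta-h^2)$ and induction. The Markov--Luk\'acs theorem and $BY(B-Y)=Y(B-Y)^2+(B-Y)Y^2$ give $P=s_0+Ys_1+(B-Y)s_2$, with sums of squares $s_i$ of degree at most $\deg P$. This proves (c). Finally, $Y^{2l}-1-2l(Y-1)$ is nonnegative on $\R$ and so a sum of squares, which gives (d).
\end{proof}

We localize with the usual needle polynomials. For integers $N,\ell\geq1$ let
\[
W_\ell(x)=\left(\frac{8\,T_{2\ell-1}(|x|/4)}{(2\ell-1)|x|}\right)^{2N},
\]
where $T_j$ is the Chebyshev polynomial. This is a polynomial of degree at most $4N\ell$. Since $|T_j(\sin\theta)|=|\sin j\theta|$ for odd $j$, we have
\begin{equation}\label{eq:needle}
0\leq W_\ell(x)\leq C_N(1+\ell|x|)^{-2N}\ \text{ for }|x|\leq4,\qquad W_\ell(x)\geq1\ \text{ for }|x|\leq1/\ell .
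\end{equation}

\subsection{Certificates without degree bounds}
We first check that no additional bounding constraint is needed.

\begin{proposition}\label{prop:arch}
Every invariant which is positive on $S$ lies in $Q$. For every $k$ there is an $r$ such that $a\preceq_r2\|a\|$ for all invariants $a$ of degree at most $k$.
\end{proposition}
\begin{proof}
By Euler's identity, $(\nabla\pi_i)^2-d_i^2\pi_i^2=(\nabla\pi_i-d_i\pi_i\X)^2$ on $S$. This lies in $Q$ because $\X=\nabla(|\X|^2/2)$. Let $D$ be a common multiple of the $d_i$. Multiplying by the square $d_i^{-2}\pi_i^{2D/d_i-2}$ and summing over $i$, we find $u(\Pi)\in Q$ for a polynomial
\[
u(z)=u_0(z)-\sum_i z_i^{2D/d_i},
\]
where $u_0$ is weighted homogeneous of degree $2D-2$ and $z_i$ has weight $d_i$. The set $\{u\geq0\}\subset\R^m$ is compact. By Schm\"udgen's theorem \cite{Sch}, the quadratic module generated by $u$ is Archimedean, and hence so is $Q$.

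By Jacobi's representation theorem \cite{Jac}, $Q$ therefore contains every element which is positive under all real homomorphisms of $\R[\X]^G/(1-|\X|^2)$ that are nonnegative on $Q$. By Theorem~\ref{thm:PS} these homomorphisms are the evaluations at points of $S$. For the second claim, enclose the unit ball of the finite-dimensional space in question in a polytope whose vertices have norm less than $2$, and apply the first claim at the vertices.
\end{proof}

\subsection{Complex points}
Each point of $S_\C=\{z\in\C^n\mid\sum z_i^2=1\}$ has the form $z=u\cosh t+\ii v\sinh t$, with $u,v\in\R^n$ orthonormal and a unique $t=t(z)\geq0$. Note that $|z|\geq\max(1,e^{t}/2)$. Let $g$ be a vector of polynomials of degree at most $k$. Bernstein's growth estimates, on a great circle and on a segment of length one, give
\begin{align}
|g(z)|&\leq e^{kt(z)}\|g\| &&(z\in S_\C),\label{eq:bern}\\
|g(x+\ii y)|&\leq e^{2k|y|}\max_{x'\in\R^n,\,|x'|\leq2}|g(x')| &&(x,y\in\R^n,\ |x|\leq 3/2).\label{eq:bernball}
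\end{align}

Let $Z\subseteq\C^n$ be the set of \emph{minimal vectors}, that is, of points which have least norm in their fibre of $\Pi:\C^n\to\C^m$. Every nonempty fibre meets $Z$, and a fibre which meets $S_\C$ is contained in $S_\C$. By the theorem of Kempf and Ness \cite{KN}, in the form used in \cite{PS},
\begin{equation}\label{eq:KN}
x+\ii y\in Z\iff\langle\xi x,y\rangle=0\ \text{ for all }\xi\in\mathfrak g .
\end{equation}
So $Z$ is a closed $G$-stable cone. The next lemma holds for any orthogonal representation of a compact Lie group.

\begin{lemma}\label{lem:negative}
If $w$ is a minimal vector which is not real, there is an invariant $b$ with $b(w)^2=-3$ or $(\nabla b)^2(w)=-3$.
\end{lemma}
\begin{proof}
If $\Pi(w)=\Pi(x)$ with $x$ real, then $|w|^2\leq|x|^2=\sum w_i^2=|\Re w|^2-|\Im w|^2$, which is impossible. If some $\pi_i(w)$ is not real, take a multiple of $\pi_i-\Re\pi_i(w)$. Otherwise $M_\Pi(w)$ is not positive semi-definite by Theorem~\ref{thm:PS}, and a linear combination of the $\pi_i$ will do.
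\end{proof}

The map $\Pi$ has no zero on $Z\setminus\{0\}$. By homogeneity, $|\Pi(z)|\geq c|z|$ for $z\in Z$ with $|z|\geq1$. Using Proposition~\ref{prop:arch}, we can thus fix a small multiple $g_0$ of $\Pi$ and numbers $r_0$ and $t_0\geq2$ such that
\begin{equation}\label{eq:top}
g_0^2\preceq_{r_0}\tfrac12,\qquad |g_0(z)|\geq e^{t(z)/2}\ \text{ for } z\in Z\cap S_\C\text{ with }t(z)\geq t_0 .
\end{equation}
For integers $k\geq1$ we consider the compact shells
\[
Z_k=\{z\in Z\cap S_\C\mid 1\leq k\,t(z)\leq t_0\}.
\]

\section{Bounding invariants by certificates of linear degree}\label{sec:linear}

The aim of this section is the following quantitative version of Proposition~\ref{prop:arch}.

\begin{theorem}\label{thm:linear}
There is a constant $C$ such that $a\preceq_{Ck}8\sqrt n\,\|a\|$ for all $k\geq1$ and all invariants $a$ of degree at most $k$.
\end{theorem}

We proceed in three steps.
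\begin{enumerate}
\item We find elements of $\cQ$ of degree $O(k)$ which are bounded on $S$ and of which at least one has negative real part at each point of $Z_k$.
\item We show that an invariant which is dominated on $S_\C$ by a power of $|g|$ can be expanded in products of the entries of $g$, with controlled coefficients.
\item We build such a vector $g$ from the elements of the first step, and pass from degree $k/2$ to degree $k$ at an \emph{additive} cost $O(k)$.
\end{enumerate}

\subsection{Separating complex points from the orbit space}
We will magnify the action by the factor $k$. The next lemma moves the centre of magnification to a point whose orbit becomes flat in the limit. Distances in $\mathrm O(n)$ refer to the operator norm.

\begin{lemma}\label{lem:centres}
Let $V\subseteq\R^n$ be a $G$-stable subspace and $(x_\nu)$ a sequence in $V$. After passing to a subsequence and moving each $x_\nu$ within its orbit, there are a closed subgroup $H\subseteq G$, points $p_\nu\in V$ fixed by $H$, and numbers $R_\nu\to\infty$, such that $x_\nu-p_\nu$ is bounded and
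\begin{equation}\label{eq:centres}
|\sigma p_\nu-p_\nu|\geq R_\nu\dist(\sigma,H)\qquad\text{for all }\sigma\in G .
\end{equation}
\end{lemma}
\begin{proof}
We use induction on the dimension and the number of components of $G$. Splitting off the fixed vectors, we may assume $V^G=0$. If $(x_\nu)$ has a bounded subsequence, take $H=G$ and $p_\nu=0$. Otherwise we may assume that $|x_\nu|\to\infty$ and $x_\nu/|x_\nu|\to u$. The stabilizer $K$ of $u$ is a proper subgroup. Replace $x_\nu$ by a point of its orbit closest to $u$. Then still $x_\nu/|x_\nu|\to u$, and $x_\nu$ lies in $V'=V\cap(\mathfrak gu)^\perp$. The induction hypothesis for $K$ and $V'$ gives $H\subseteq K$, $p_\nu\in V'$ and $R'_\nu\to\infty$. We have $|p_\nu|\to\infty$ and $p_\nu/|p_\nu|\to u$.

The nearest point projection onto $Gu$ is equivariant and Lipschitz near $Gu$, and it maps $p_\nu/|p_\nu|$ to $u$ for large $\nu$. As $G/K\to Gu$ is a diffeomorphism, there is $C'$ with
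\[
|p_\nu|\dist(\sigma,K)\leq C'|\sigma p_\nu-p_\nu|\qquad(\sigma\in G).
\]
If $\sigma'\in K$ is closest to $\sigma$, then $|\sigma'p_\nu-p_\nu|\leq(C'+1)|\sigma p_\nu-p_\nu|$. Therefore
\[
\dist(\sigma,H)\leq\dist(\sigma,K)+\dist(\sigma',H)\leq\Big(\frac{C'}{|p_\nu|}+\frac{C'+1}{R'_\nu}\Big)|\sigma p_\nu-p_\nu| .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:point}
There is $C$ such that for all $k\geq1$ and $z\in Z_k$ there is $q\in\cQ_{Ck}$ with
\[
\Re q(z)\leq-2\qquad\text{and}\qquad q(x)\leq C\big(1+k\dist(x,G\Re z)\big)^{-n-1}\ \text{ for }x\in S .
\]
\end{lemma}
\begin{proof}
Otherwise there are pairs $(k_\nu,z_\nu)$ for which the assertion fails with $C=\nu$. We get a contradiction by finding one constant which works along a subsequence. If $(k_\nu)$ has a bounded subsequence, we may assume that $k_\nu=k$ and $z_\nu\to z\in Z_k$. Lemma~\ref{lem:negative}, applied to $z$, then gives one $q$ for all large $\nu$. So let $k_\nu\to\infty$. In this proof constants may depend on the sequence, but not on $\nu$.

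\emph{The limit action.} Write $k_\nu z_\nu=x_\nu+\ii y_\nu$. Then $|x_\nu|/k_\nu\to1$ and $1\leq|y_\nu|\leq C$. We may move $z_\nu$ within its $G$-orbit, so Lemma~\ref{lem:centres} applies to $(x_\nu)$. After passing to a subsequence,
\[
k_\nu z_\nu-p_\nu\to w=v+\ii y\quad\text{with } y\neq0,
\]
and the subspaces $\mathfrak gp_\nu$ converge to an $H$-stable subspace. Let $V$ be its orthogonal complement and $\pr$ the orthogonal projection onto $V$. Write $\mathfrak g=\mathfrak h\oplus\mathfrak m$, where $\mathfrak h$ is the Lie algebra of $H$. For $\xi\in\mathfrak m$, inequality \eqref{eq:centres} gives $|\xi p_\nu|\geq cR_\nu|\xi|$. By \eqref{eq:KN},
\[
|\langle\xi p_\nu,y_\nu\rangle|=|\langle\xi(x_\nu-p_\nu),y_\nu\rangle|\leq C|\xi p_\nu|/R_\nu ,
\]
so $y\in V$. For $\xi\in\mathfrak h$, \eqref{eq:KN} gives $\langle\xi\pr v,y\rangle=\langle\xi v,y\rangle=0$. Hence $\pr v+\ii y$ is a non-real minimal vector for the action of $H$ on $V$. Lemma~\ref{lem:negative} yields an $H$-invariant real polynomial $b=b\circ\pr$ with $b(w)^2=-3$ or $(\nabla b)^2(w)=-3$.

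We claim that for fixed $\rho>0$ and $\zeta\in\R^n$,
\begin{equation}\label{eq:almostinv}
\sup\big\{|b(\sigma\zeta+\sigma p_\nu-p_\nu)-b(\zeta)|\ \big|\ \sigma\in G,\ |\sigma p_\nu-p_\nu|\leq\rho\big\}\longrightarrow0 .
\end{equation}
Indeed, by \eqref{eq:centres} such a $\sigma$ equals $e^\xi\sigma'$ with $\sigma'\in H$, $\xi\in\mathfrak m$ and $|\xi|\leq C\rho/R_\nu$. Then $\sigma p_\nu-p_\nu=\xi p_\nu+O(|\xi|\,|\xi p_\nu|)$. So $\xi p_\nu$ is bounded, and $\pr(\sigma p_\nu-p_\nu)$ and $\sigma\zeta-\sigma'\zeta$ tend to zero uniformly. This proves \eqref{eq:almostinv}.

\emph{Transplanting $b$.} Use the needle polynomials with $2N\geq\deg b+2n+2$. Let $0<\delta<1$ be a number to be fixed below. Constants depend on $\delta$ only when written $C_\delta$. Put $\ell=\lceil\delta k_\nu\rceil$ and $\bar p_\nu=p_\nu/k_\nu$, so that $|\bar p_\nu|\to1$. Define the invariants
\[
\Omega_\nu(x)=\frac1{c_\nu}\int_GW_\ell(\sigma x-\bar p_\nu)\,d\sigma,\qquad
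b_\nu(x)=\frac1{c_\nu}\int_Gb(k_\nu\sigma x-p_\nu)\,W_\ell(\sigma x-\bar p_\nu)\,d\sigma ,
\]
where $c_\nu>0$ is chosen so that $\Omega_\nu(\bar p_\nu)=1$. Their degrees are $O(k_\nu)$.

Let $\mu$ be the invariant probability measure on $G\bar p_\nu$. By \eqref{eq:needle} the ball of radius $1/\ell$ about $\bar p_\nu$ has measure at most $c_\nu$. By invariance, the same holds for every ball of radius $1/(2\ell)$ in $\R^n$. Covering $\R^n$ by a lattice of such balls, we get $\int(1+\ell|x-x'|)^{-n-1}d\mu(x')\leq Cc_\nu$ for all $x$. Together with \eqref{eq:needle} this shows that, for real $x$ with $|x|\leq2$ and for $\lambda\geq0$,
\begin{equation}\label{eq:tail}
\frac1{c_\nu}\int_{\{\ell|\sigma x-\bar p_\nu|\geq\lambda\}}\big(1+\ell|\sigma x-\bar p_\nu|\big)^{\deg b}\,W_\ell(\sigma x-\bar p_\nu)\,d\sigma\leq C(1+\lambda)^{-n-1}.
\end{equation}
In particular, for these $x$,
\begin{equation}\label{eq:decay}
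0\leq\Omega_\nu(x)\leq C\big(1+\ell\dist(x,G\bar p_\nu)\big)^{-n-1},\qquad|b_\nu(x)|\leq C_\delta .
\end{equation}

By \eqref{eq:bernball} and Montel's theorem, along a subsequence the functions $\Omega_\nu((p_\nu+\zeta)/k_\nu)$ and $b_\nu((p_\nu+\zeta)/k_\nu)$ converge locally uniformly on $\C^n$ to entire functions $\Omega$ and $\tilde b$. We have $\Omega(0)=1$ and $|\Omega(\zeta)|\leq Ce^{C\delta|\zeta|}$. Cauchy's estimates on a ball of radius $1/\delta$ give
\[
|\Omega(w)-1|+|\nabla\Omega(w)|\leq C\delta ,
\]
with $C$ independent of the subsequence. For real $\zeta$, split the integral defining $b_\nu-b(\zeta)\Omega_\nu$ at $(p_\nu+\zeta)/k_\nu$ according to whether $|\sigma p_\nu-p_\nu|\leq\rho$. The first part tends to zero by \eqref{eq:almostinv}. By \eqref{eq:tail} the second part is small, uniformly in $\nu$, when $\rho$ is large. Hence $\tilde b=b\,\Omega$ on $\R^n$, and therefore on $\C^n$.

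According to the case in Lemma~\ref{lem:negative}, put
\[
q_\nu=\Omega_\nu^2b_\nu^2\qquad\text{or}\qquad q_\nu=k_\nu^{-2}\,\Omega_\nu^2\,(\nabla b_\nu)^2 .
\]
Then $q_\nu\in\cQ_{Ck_\nu}$, and $q_\nu(z_\nu)$ converges to $-3+O(\delta)$. Fix $\delta$ so that the real part of the limit is less than $-2$. By \eqref{eq:bernball} and Cauchy's estimates, $|\nabla b_\nu|\leq C_\delta k_\nu$ on $S$. Since $|\bar p_\nu-\Re z_\nu|\leq C/k_\nu$, the required decay of $q_\nu$ follows from \eqref{eq:decay}.
\end{proof}

\begin{proposition}\label{prop:shell}
There is an integer $C_1$ such that for every $k\geq1$ there are finitely many $q_{k,i}\in\cQ_{C_1k}$ with
\[
\Big\|\sum_iq_{k,i}\Big\|\leq C_1\qquad\text{and}\qquad\min_i\Re q_{k,i}(z)\leq-1\ \text{ for all }z\in Z_k .
\]
\end{proposition}
\begin{proof}
Let $q_z$ be given by Lemma~\ref{lem:point}. By \eqref{eq:bern}, $|q_z|\leq C$ where $t\leq(t_0+1)/k$. Cauchy's estimates on $S_\C$ give $\theta>0$, independent of $k$ and $z$, such that $\Re q_z\leq-1$ at all points of $S_\C$ within distance $\theta/k$ of $Gz$. Choose a maximal family of points $z_i\in Z_k$ whose orbits have mutual distances at least $\theta/k$, and put $q_{k,i}=q_{z_i}$. The second assertion follows from maximality.

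Given $x\in S$, move each $z_i$ within its orbit so that $\Re z_i$ is closest to $x$. The points $kz_i$ are $\theta$-separated and have bounded imaginary parts. Hence
\[
0\leq\sum_iq_{k,i}(x)\leq C\sum_i\big(1+|kx-k\Re z_i|\big)^{-n-1}\leq C.\qedhere
\]
\end{proof}

\subsection{Division with bounds}
The complex sphere $S_\C$ is a Stein manifold of dimension $n-1$. It carries the nowhere vanishing holomorphic form $dz_1\wedge\dots\wedge dz_{n-1}/z_n$. The associated measure is a constant multiple of $d\lambda=|z|^{-2}dA$, where $dA$ is the Euclidean volume on $S_\C$. We use Skoda's division theorem \cite{Sk72,Sk78} (see also \cite{Dem}) in the following special case.

\begin{theorem}[Skoda]\label{thm:skoda}
Let $g$ be a finite vector of holomorphic functions on $S_\C$ without common zeros, let $\varphi$ be smooth and plurisubharmonic, and let $s\geq n$. Every holomorphic function $a$ for which the right-hand side below is finite can be written as $a=\langle g,h\rangle$ with $h$ holomorphic and
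\[
\int|h|^2|g|^{-2s}e^{-\varphi}\,d\lambda\leq n\int|a|^2|g|^{-2s-2}e^{-\varphi}\,d\lambda .
\]
\end{theorem}

In general the constant is $s/(s-s_0)$ with $s_0\leq\dim S_\C$. What matters for us is that it does not depend on the length of $g$. We iterate the theorem as Brian\c{c}on and Skoda did \cite{BrS}.

\begin{proposition}\label{prop:division}
There is an integer $C_2$ with the following property. Let $K\geq1$ be an integer, and let $g$ be a vector of invariants of degree at most $K$ with $\|g\|\leq2$ and $|g|\geq1$ on $S_\C$. Let $a$ be an invariant with $|a|\leq|g|^j$ on $S_\C$, where $j\geq1$. Then $a=\langle g^{\otimes j},h\rangle$ on $S$, for a vector $h$ of invariants with
\[
\deg h\leq C_2K\qquad\text{and}\qquad\|h\|^2\leq C_2n^j .
\]
\end{proposition}
\begin{proof}
For $p\in S$ put $\varphi_p(z)=n\log(1+K^2|z-p|^2)$. The part of $S_\C$ in a ball of radius $\rho$ has volume at most $C\rho^{2n-2}$. So
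\[
\int|a|^2|g|^{-2n-2j}e^{-\varphi_p}d\lambda\leq\int e^{-\varphi_p}d\lambda\leq CK^{2-2n}.
\]
Apply Theorem~\ref{thm:skoda} successively with $s=n+j-1,\dots,n$, each time to all entries obtained in the previous step. This gives a holomorphic vector $h_p$ with $a=\langle g^{\otimes j},h_p\rangle$ and
\[
\int|h_p|^2|g|^{-2n}e^{-\varphi_p}d\lambda\leq Cn^jK^{2-2n}.
\]
By \eqref{eq:bern}, $|g|\leq2e$ on $S_\C$ within distance $1/K$ of $S$. The mean value inequality for $|h_p|^2$ on balls of radius $1/K$ therefore gives
\begin{equation}\label{eq:hp}
|h_p(x)|\leq Cn^{j/2}(1+K|x-p|)^n\qquad(x\in S).
\end{equation}
On balls of radius $1$, the same inequality gives $|h_p(z)|=O(|z|^{nK+n+1})$ as $|z|\to\infty$. Thus $h_p$ is a polynomial vector of degree at most $nK+n+1$. (Write $h_p=h'+z_nh''$ with $h',h''$ entire in $z_1,\dots,z_{n-1}$, and use Liouville's theorem.)

Moving $p$ by $1/K$ only changes the constant in \eqref{eq:hp}. We may therefore take $p\mapsto h_p$ to be a step function. Use the needle polynomial $W_K$ with $N=n$. The integral $\gamma=\int_SW_K(x-p)\,dp$ does not depend on $x\in S$, and $\gamma\geq cK^{1-n}$. The polynomial vector
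\[
\tilde h(x)=\frac1\gamma\int_SW_K(x-p)\,h_p(x)\,dp
\]
has degree at most $CK$ and satisfies $a=\langle g^{\otimes j},\tilde h\rangle$ on $S$. By \eqref{eq:needle} and \eqref{eq:hp}, $\|\tilde h\|\leq Cn^{j/2}$. Now take real parts and average each entry over $G$. This preserves the identity and does not increase the norm.
\end{proof}

\subsection{Doubling the degree}
In the induction, rough bounds inherited from the previous stage are improved by applying Proposition~\ref{prop:division} to a power of $a$ and then extracting a root.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We fix constants in the following order. Put $\Lambda=8\sqrt n$ and $B=2C_1\Lambda^{2C_1}$. Choose an integer $L$ with $B^{-1}(1+1/B)^L\geq e^{t_0}$. The polynomial $P(Y)=(Y/B)(1-Y/B)^L$ then satisfies
\begin{equation}\label{eq:P}
P(Y)^2\leq Y/B\ \text{ on }[0,B],\qquad|P(Y)|\geq e^{t_0}\ \text{ for }\Re Y\leq-1 .
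\end{equation}
Put $E=\max\{(L+1)C_1,2d_1,\dots,2d_m\}$ and $J=4C_2E\geq2C_1$. Finally choose $l\geq1$ with $2^l\geq C_2\Lambda^J$.

For a power of two $k$, consider the statement
\[
\mathrm H(k,r):\qquad a\preceq_r\Lambda^j\|a\|\quad\text{for all }1\leq j\leq J\text{ and all invariants $a$ of degree at most } jk .
\]
By Proposition~\ref{prop:arch}, $\mathrm H(1,r)$ holds for some $r$. We show that $\mathrm H(k/2,r)$ implies $\mathrm H(k,r+Ck)$, with $C$ independent of $k$ and $r$. Summing a geometric series then gives $\mathrm H(k,O(k))$, and the case $j=1$ proves the theorem. So assume $\mathrm H(k/2,r)$. For the rest of the proof $\preceq$ means $\preceq_{r+O(k)}$.

Let $\kappa\in\{1,2,4,\dots,k\}$. The invariant $\sum_iq_{\kappa,i}$ from Proposition~\ref{prop:shell} has degree at most $2C_1\cdot k/2$. So $\sum_iq_{\kappa,i}\preceq B/2$, and consequently $0\preceq q_{\kappa,i}\preceq B$ for each $i$. Let $g_\kappa$ be the vector with entries $P(q_{\kappa,i})$. Its degree is at most $E\kappa$. By \eqref{eq:P} and Lemma~\ref{lem:rules}(c),
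\[
g_\kappa^2\preceq\frac1B\sum_iq_{\kappa,i}\preceq\frac12,\qquad|g_\kappa|\geq e^{t_0}\ \text{ on }Z_\kappa .
\]
With $g_0$ from \eqref{eq:top}, form the concatenated vector
\[
g=\big(1,\ g_0^{\otimes2k},\ g_1^{\otimes k},\ g_2^{\otimes k/2},\ g_4^{\otimes k/4},\ \dots,\ g_k\big).
\]
Its degree is at most $Ek$. By Lemma~\ref{lem:rules}(b),
\[
g^2\preceq1+2^{-2k}+\sum_\kappa2^{-k/\kappa}\preceq4 .
\]
In particular $\|g\|\leq2$, and clearly $|g|\geq1$. Moreover
\begin{equation}\label{eq:growth}
|g(z)|\geq e^{kt(z)-1}\qquad\text{for }z\in Z\cap S_\C .
\end{equation}
For $t(z)\leq1/k$ this is trivial, and for $t(z)\geq t_0$ it follows from \eqref{eq:top}. In the remaining range $z$ lies in some $Z_\kappa$, because $t_0\geq2$. Then $|g_\kappa(z)|^{k/\kappa}\geq e^{t_0k/\kappa}\geq e^{kt(z)}$.

Now let $a$ be an invariant with $\|a\|=1$ and $\deg a\leq jk$, where $j\leq J$. By \eqref{eq:bern} and \eqref{eq:growth}, $|a|\leq e^j|g|^j$ on $Z\cap S_\C$. Both sides are constant on the fibres of $\Pi$, so this holds on all of $S_\C$. Proposition~\ref{prop:division}, applied to $e^{-jl}a^l$ with $K=Ek$, gives
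\[
a^l=e^{jl}\langle g^{\otimes jl},h\rangle\ \text{ on }S,\qquad\deg(h^2)\leq J\cdot k/2,\qquad\|h^2\|\leq C_2n^{jl}.
\]
By $\mathrm H(k/2,r)$ we have $h^2\preceq C_2\Lambda^Jn^{jl}\preceq2^ln^{jl}$. Parts (a) and (b) of Lemma~\ref{lem:rules} yield
\[
a^{2l}\preceq e^{2jl}(g^2)^{jl}h^2\preceq2^l(4e^2n)^{jl}\preceq\Lambda^{2jl},
\]
since $8e^2<64$. Part (d) gives $a\preceq\Lambda^j$. All polynomials involved have degree $O(k)$, because $J$ and $l$ are fixed.
\end{proof}

\section{Nonnegative invariants as sums of squares of gradients}\label{sec:FP}

\subsection{An equivariant Fefferman--Phong decomposition}
Fefferman and Phong \cite{FP} showed that a nonnegative function of class $C^{3,1}$ is a sum of squares of functions of class $C^{1,1}$; see \cite{Guan,Bony} for full proofs. Their argument chooses local coordinates and uses induction on the dimension, which does not respect a group action. We keep their scaling, but replace the induction by a Hamilton--Jacobi equation.

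In this subsection $F:\R^n\to[0,\infty)$ is smooth with $|D^jF|\leq1/100$ for $0\leq j\leq7$, where $|\cdot|$ is the norm of a multilinear form. Constants depend only on $n$. For $\tau>0$ consider the Moreau envelope \cite{Mor}, or Hopf--Lax solution,
\[
u_\tau(x)=\min_y\Big(F(y)+\frac{|x-y|^2}{4\tau}\Big).
\]
It is continuous in $(x,\tau)$, satisfies $0\leq u_\tau\leq F$, and tends to $F$ as $\tau\to0$. In general it develops singularities. The point is that it does not do so where it is small.

\begin{lemma}\label{lem:HJ}
On the open set where $\tau^2u_\tau(x)<1/64$, the function $u$ is smooth and satisfies
\[
\partial_\tau u_\tau=-|\nabla u_\tau|^2,\qquad|D^ju_\tau|\leq C(1+\tau)^{j/2-2}\quad(0\leq j\leq7).
\]
\end{lemma}
\begin{proof}
Suppose that the minimizer $y$ is unique and nondegenerate. Then it depends smoothly on $(x,\tau)$ nearby, and $\nabla u_\tau=(x-y)/(2\tau)$ and $\partial_\tau u_\tau=-|x-y|^2/(4\tau^2)$. This gives the equation.

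For $\tau\leq1$ the function to be minimized is strongly convex. Moreover $x=y+2\tau\nabla F(y)$ and $\nabla u_\tau(x)=\nabla F(y)$, so the bounds follow from the inverse function theorem.

For $\tau\geq1$ put $\tilde F(y)=\tau^2F(y/\sqrt\tau)$. Then $|D^j\tilde F|\leq1$ for $4\leq j\leq7$, and
\[
\tilde u(x):=\tau^2u_\tau(x/\sqrt\tau)=\min_y\Phi(y),\qquad\text{where }\Phi(y)=\tilde F(y)+\tfrac14|x-y|^2 .
\]
Fix $x$ with $\tilde u(x)<1/64$. We have to show that the minimizer is unique and nondegenerate, and that $|D^j\tilde u(x)|\leq C$. Every minimizer $y$ satisfies $\tilde F(y)<1/64$ and $|x-y|<1/4$. For a unit vector $v$, Taylor's formula gives
\[
0\leq\tilde F(y+v)+\tilde F(y-v)\leq2\tilde F(y)+D^2\tilde F(y)[v,v]+\tfrac1{12}.
\]
Hence $D^2\tilde F(y)\geq-1/4$. So $|v|_*^2:=D^2\Phi(y)[v,v]$ defines a norm with $|v|_*\geq|v|/2$, and $y$ is nondegenerate. For all $v$ we have
\begin{equation}\label{eq:taylor}
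\Big|\Phi(y+v)-\Phi(y)-\tfrac12|v|_*^2-\tfrac16D^3\tilde F(y)[v,v,v]\Big|\leq\tfrac1{24}|v|^4 .
\end{equation}
Since $\Phi(y+sv)\geq\Phi(y)$, the quadratic polynomial $\frac12|v|_*^2+\frac s6D^3\tilde F(y)[v,v,v]+\frac{s^2}{24}|v|^4$ is nonnegative for all real $s$. Thus
\begin{equation}\label{eq:third}
|D^3\tilde F(y)[v,v,v]|\leq\sqrt3\,|v|_*|v|^2 .
\end{equation}
If $0<|v|<1/2$, then $|v|^2\leq|v|_*$. By \eqref{eq:taylor} and \eqref{eq:third} we get
\[
\Phi(y+v)-\Phi(y)\geq\Big(\frac12-\frac{\sqrt3}6-\frac1{24}\Big)|v|_*^2>0 .
\]
Any two minimizers are less than $1/2$ apart, so the minimizer is unique.

Choose a linear map $A$ with $|A\eta|_*=|\eta|$. Its norm is at most $2$. For small $\xi$, the number $\tilde u(x+\xi)$ is the critical value near $\eta=0$ of
\[
\Theta(\xi,\eta)=\tilde F(y+A\eta)+\tfrac14|x+\xi-y-A\eta|^2 .
\]
At the origin $\partial_\eta\Theta=0$ and $\partial^2_\eta\Theta$ is the identity. All derivatives of $\Theta$ of order at most $7$ at the origin are bounded by a constant; for order three this is \eqref{eq:third} and polarization. By implicit differentiation, the derivatives of $\tilde u$ at $x$ of order at most $7$ are universal polynomials in these numbers.
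\end{proof}

Fix a smooth nonincreasing function $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$, $\chi'(0)<0$ and $\chi=0$ on $[1/100,\infty)$. Put
\[
\alpha(s)=\int_0^s\chi,\qquad\Psi(s)=\int_0^s\chi^2,\qquad\beta(s)=\sqrt{2\big(\Psi(s)-s\Psi'(s)\big)} .
\]
We have $\Psi(s)-s\Psi'(s)=s^2\int_0^1\theta\,(-\Psi''(s\theta))\,d\theta$, and this integral is positive. So all three functions are smooth on $[0,\infty)$. They vanish at $0$ and are constant on $[1/100,\infty)$.

\begin{theorem}\label{thm:FP}
The functions
\[
a_\tau=\tau^{-2}\alpha(\tau^2u_\tau),\qquad b_\tau=\tau^{-3/2}\beta(\tau^2u_\tau)
\]
are smooth on $\R^n\times(0,\infty)$ and invariant under every orthogonal symmetry of $F$. For $0\leq j\leq7$,
\[
|D^ja_\tau|\leq C(1+\tau)^{(j-4)/2},\qquad|D^jb_\tau|\leq C(1+\tau)^{(j-3)/2},
\]
and for every $\tau_0>0$,
\[
0\leq F-\int_0^{\tau_0}\big(|\nabla a_\tau|^2+b_\tau^2\big)\,d\tau\leq\tau_0^{-2}.
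\]
\end{theorem}
\begin{proof}
Invariance is clear. Where $\tau^2u_\tau>1/100$, the functions depend only on $\tau$. Where $\tau^2u_\tau<1/64$, Lemma~\ref{lem:HJ} applies. Smoothness and the bounds follow from the chain rule; for $\tau\leq1$ we also use $\alpha(0)=\beta(0)=0$.

In the same way $w_\tau=\tau^{-2}\Psi(\tau^2u_\tau)$ is smooth. With $s=\tau^2u_\tau$,
\[
-\partial_\tau w_\tau=\Psi'(s)|\nabla u_\tau|^2+2\tau^{-3}\big(\Psi(s)-s\Psi'(s)\big)=|\nabla a_\tau|^2+b_\tau^2 ,
\]
where the first term is read as zero if $s>1/100$. Finally, $w_\tau\to F$ as $\tau\to0$, and $0\leq w_\tau\leq\tau^{-2}$.
\end{proof}

\subsection{Proof of the upper bound}
We use Jackson's theorem with simultaneous approximation of derivatives \cite{BBL}. If $\phi$ is of class $C^s$ on the ball $|x|\leq2$ and $k\geq1$, there is a polynomial $P$ of degree at most $k$ with
\[
|D^j(\phi-P)|\leq C_s\,k^{j-s}\|\phi\|_{C^s}\quad\text{on the unit ball},\qquad0\leq j\leq s.
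\]
If $\phi$ is $G$-invariant, averaging allows us to take $P$ invariant.

\begin{proposition}\label{prop:approx}
Let $d\geq1$, and let $F\geq0$ be a smooth $G$-invariant function on $\R^n$ with $|D^jF|\leq d^j$ for $0\leq j\leq7$. For every integer $k\geq d$ there is $q\in\cQ_{2k}$ with $\|F-q\|\leq C(d/k)^4$.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:FP} to $F(x/d)/100$ with $\tau_0=(k/d)^2$. Put $A_\tau(x)=10\,a_\tau(dx)/d$ and $B_\tau(x)=10\,b_\tau(dx)$. Then
\[
F=\int_0^{\tau_0}\big(|\nabla A_\tau|^2+B_\tau^2\big)\,d\tau+O\big((d/k)^4\big).
\]
Moreover,
\[
|\nabla A_\tau|+|B_\tau|\leq C(1+\tau)^{-3/2},\qquad\|A_\tau\|_{C^7}+\|B_\tau\|_{C^6}\leq Cd^6(1+\tau)^{3/2}.
\]
The integrand is bounded and continuous. So we may replace the integral by a finite Riemann sum, with a further error $(d/k)^4$ on $S$. In each term, replace $A_\tau$ and $B_\tau$ by invariants of degree at most $k$ given by Jackson's theorem. On $S$ this changes $\nabla A_\tau$ and $B_\tau$ by at most $C(d/k)^6(1+\tau)^{3/2}$. For $\tau\leq\tau_0$ that quantity is at most $C(1+\tau)^{-3/2}$. Hence the integrand changes by at most $C(d/k)^6$, and the sum changes by at most $C\tau_0(d/k)^6=C(d/k)^4$. The new sum lies in $\cQ_{2k}$ by Lemma~\ref{lem:rules}(a).
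\end{proof}

It remains to absorb the error. Doing this with an Archimedean bound is a familiar device, see for instance \cite{BR}, but here the error has high degree and we need Theorem~\ref{thm:linear}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\|f\|=1$. Put $F(x)=\rho(|x|)f(x/|x|)$, where $\rho\geq0$ is a fixed smooth function supported in $[1/2,2]$ with $\rho(1)=1$. By \eqref{eq:bern} and Cauchy's estimates, $|D^jF|\leq Cd^j$ for $j\leq7$. For $k\geq d$, Proposition~\ref{prop:approx} gives $q\in\cQ_{2k}$ with $\|q-f\|\leq C(d/k)^4$. The invariant $q-f$ has degree at most $2k$. By Theorem~\ref{thm:linear} there is a constant $C'\geq2$ with $q-f\preceq_{C'k}C'(d/k)^4$. Therefore
\[
f+C'(d/k)^4=q+\big(C'(d/k)^4-(q-f)\big)\in Q_{C'k}.
\]
For $r\geq C'd$ take $k=\lfloor r/C'\rfloor$.
\end{proof}

\subsection{Problems with constraints}
Since Proposition~\ref{prop:approx} applies to smooth functions, constraints can be added at little cost. In the next two statements the constants also depend on $f$ and on the constraints. The regularity assumptions are made in $\R^n$, so they allow arbitrary stabilizers.

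\begin{corollary}\label{cor:eq}
Let $h_0=1-|\X|^2,h_1,\dots,h_s$ be polynomials which span a $G$-stable space, and let $V\subseteq S$ be their real zero set. Let $f$ be an invariant which is nonnegative on $V$. Assume that near each zero of $f$ in $V$, the set $V$ is the zero set of a subfamily of the $h_j$ with linearly independent gradients. Then for all large $r$,
\[
f+Cr^{-4}=q+\sum_jc_jh_j\qquad\text{with }q\in\cQ_r\text{ and polynomials }c_j,\ \deg(c_jh_j)\leq r .
\]
\end{corollary}
\begin{proof}
Near every point of $\R^n$ there are smooth functions $\gamma_j$ with $f+\sum\gamma_jh_j\geq0$. Where $f>0$, take $\gamma_j=0$. Outside $V$, take $\gamma_j=\lambda h_j$ with $\lambda$ large. At a zero of $f$ in $V$, complete the given subfamily to local coordinates and let $\pr$ be the coordinate projection onto $V$. Then $f\circ\pr\geq0$, and $f\circ\pr-f$ is a smooth combination of the $h_j$.

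A partition of unity and averaging over $G$ give a smooth invariant function $F=f+\sum\gamma_jh_j\geq0$ on $\R^n$. Proposition~\ref{prop:approx}, applied to a multiple of $F$ times a radial cutoff, gives $q\in\cQ_{2k}$ with $\|F-q\|\leq Ck^{-4}$. Approximate the $\gamma_j$ within $Ck^{-4}$ on $S$ by polynomials of degree $k$, and average the resulting combination of the $h_j$. We obtain an invariant $h=\sum c_jh_j$ with $\deg c_j\leq k$ and $\|f+h-q\|\leq Ck^{-4}$. Theorem~\ref{thm:linear} shows that $f+h+Ck^{-4}\in Q_{Ck}$. A polynomial vanishing on $S$ is a multiple of $h_0$, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:ineq}
Let $g_1=1-|\X|^2,g_2,\dots,g_s$ be invariants, and let $f$ be an invariant which is nonnegative on $K=\{g_1\geq0,\dots,g_s\geq0\}$. Assume that at each zero of $f$ in $K$ the active constraints have linearly independent gradients. Then for all large $r$,
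\[
f+Cr^{-4}=q+\sum_j\Sigma_jg_j ,
\]
where $q\in\cQ_r$ and the $\Sigma_j$ are sums of squares of invariants with $\deg(\Sigma_jg_j)\leq r$.
\end{corollary}
\begin{proof}
Let $\mathcal M$ be the quadratic module of $\R[\X]^G$ generated by $\cQ$ and the $g_j$. Adjoin slack variables $Y_j$ and enlarge $G$ by their sign changes. The larger group has fundamental invariants $\pi_i$ and $Y_j^2$, and its matrix is block diagonal with blocks $M_\Pi$ and $4Y_j^2$. So the substitution $Y_j^2\mapsto g_j$ maps its Procesi--Schwarz module into $\mathcal M$, and it increases degrees at most by a constant factor.

With the single variable $Y_1$, Proposition~\ref{prop:arch} shows that $\mathcal M$ contains every invariant which is positive on the unit ball. For large $R$ this applies to $g_0=R^2-|\X|^2-\sum_{j\geq1}g_j$. Now use the variables $Y_0,\dots,Y_s$. The equations $Y_j^2-g_j=0$, $0\leq j\leq s$, define a subset of the sphere of radius $R$ which projects onto $K$. Their gradients are independent above the zeros of $f$. Apply Corollary~\ref{cor:eq} after a homothety. The equations are invariant, so by averaging we may take the multipliers invariant. The substitution $Y_j^2\mapsto g_j$ removes these equations and that of the sphere. Inserting a fixed representation of $g_0\in\mathcal M$ finishes the proof.
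\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

Lower bounds from Bernstein-type inequalities go back to Stengle \cite{Ste}. The two obstructions we use are a product of two boundary equations and the Choi--Lam form. On the cube, they appear in \cite{BS} and \cite{Opt}, respectively. We transfer them to orbit spaces by magnifying at a zero. Let $\exp_p:T_pS\to S$ be the exponential map.

\begin{lemma}\label{lem:blowup}
Let $p\in S$, and let $f$ be a polynomial with $f(\exp_pv)=F_4(v)+O(|v|^5)$ for a quartic form $F_4$. Suppose that $f+\rho_\nu^4=P_\nu^2$ on $S$, where $P_\nu$ is a vector of polynomials of degree at most $r_\nu$, with $r_\nu\geq1$, $\rho_\nu>0$ and $r_\nu\rho_\nu\to0$. Let $\tilde P_\nu$ be the Taylor polynomial of degree two of $P_\nu\circ\exp_p$ at $0$. Then
\[
\big|\rho_\nu^{-2}\tilde P_\nu(\rho_\nu v)\big|^2\longrightarrow1+F_4(v)\qquad\text{for all }v\in T_pS .
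\]
\end{lemma}
\begin{proof}
We drop the index $\nu$ and let constants depend on $f$. For a unit vector $v$, the function $\psi(\theta)=P(\exp_p\theta v)$ is a vector of trigonometric polynomials of degree at most $r$. It satisfies $|\psi(\theta)|\leq C(r^{-2}+\theta^2)$ on $[-\pi,\pi]$. Its product with the Fej\'er kernel $\big(\sin(r\theta/2)/(r\sin(\theta/2))\big)^2$ has degree at most $2r$ and is bounded by $Cr^{-2}$ on $\R$. By Bernstein's estimate, a bound of the same form holds on the complex disc $|\theta|\leq1/r$, where the kernel is bounded away from zero. So $|\psi|\leq Cr^{-2}$ on this disc. By Cauchy's estimates,
\[
|\psi(\theta)-\tilde P(\theta v)|\leq Cr|\theta|^3\qquad\text{for }|\theta|\leq1/(2r).
\]
For $\theta=O(\rho)$ the right-hand side is $o(\rho^2)$. It remains to note that $\rho^{-4}|P(\exp_p\rho v)|^2\to1+F_4(v)$ for every $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
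If one of the bounds fails, we obtain representations as in Lemma~\ref{lem:blowup}. Recall that the sums of squares of elements of a fixed finite-dimensional space of polynomials form a closed cone.

(a) Let $p\in S$ be proportional to $(1,1,2,2,3,4,\dots,n-2)$. Choose an orthonormal basis of $\R^n$ which starts with the vectors $(1,-1,0,\dots,0)/\sqrt2$ and $(0,0,1,-1,0,\dots,0)/\sqrt2$. Let $s,t$ be the corresponding coordinates on the plane in $T_pS$ which these two vectors span. On this plane $F_4=\gamma s^2t^2$ with $\gamma>0$.

For a certificate in $Q_{r_\nu}$, the entries of $P_\nu$ can be taken to be invariants and components, in our basis, of equivariant vector fields. Each entry is invariant under $(1,2)$ or under $(3,4)$, and is therefore even in $s$ or in $t$. Hence the monomial $st$ does not occur in $\tilde P_\nu$. By Lemma~\ref{lem:blowup}, $1+\gamma s^2t^2$ is a sum of squares of elements of the span of $1,s,t,s^2,t^2$. The coefficients of $s^4$ and $t^4$ vanish, so $s^2$ and $t^2$ do not occur in these elements. The sum then has degree at most two, a contradiction.

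(b) At a generic $p\in S$ there are invariants $\phi_1,\dots,\phi_4$ which vanish at $p$ and have independent differentials on $T_pS$. The form
\[
\Gamma(Y)=Y_1^4+Y_2^2Y_3^2+Y_3^2Y_4^2+Y_4^2Y_2^2-4Y_1Y_2Y_3Y_4
\]
is nonnegative and is not a sum of squares \cite{CL}. Put $f=\Gamma(\phi_1,\dots,\phi_4)$. Then $F_4$ is the composition of $\Gamma$ with a surjective linear map. By Lemma~\ref{lem:blowup}, $1+F_4$ is a sum of squares. Taking leading forms, so is $F_4$, and hence so is $\Gamma$. This is a contradiction.
\end{proof}

\section{Conclusion and open questions}

The matrix inequality of Procesi and Schwarz describes the orbit space, and it also certifies positivity on it at the rate $r^{-4}$, which cannot be improved in general. For the symmetric group and $\pi_i=\frac1i\sum_jX_j^i$, the matrix $M_\Pi$ is the Hermite matrix of $\prod_j(Y-X_j)$. So Hermite's criterion for real roots certifies every symmetric inequality on the sphere at this rate, and for $n\geq4$ it does no better for its own determinant $\Delta$.

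The constant in Theorem~\ref{thm:main} is not explicit, since Lemma~\ref{lem:point} is proved by compactness. The constant in Proposition~\ref{prop:approx} depends only on $n$, so all dependence on the group comes from Theorem~\ref{thm:linear}. We do not know whether the constant can be chosen uniformly for all closed subgroups of $\mathrm O(n)$, or whether for $S_n$ it grows polynomially in $n$.

A second question concerns groups with $\dim\Pi(S)\leq3$. For some of them the exponent $4$ is still optimal, as the case of $S_4$ shows. It would be interesting to read off the exact exponent from the slice representations.

Finally, the module $\cQ$ is defined by products and gradients alone, and Theorem~\ref{thm:FP} makes no use of a group. One may therefore ask whether Theorems~\ref{thm:PS} and~\ref{thm:main} extend to the algebras of basic polynomials of singular Riemannian foliations of spheres with closed leaves.

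\end{document}
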